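\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\va}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\def\pf{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}. {\it #2}.}

\begin{document}

\title{Optimal integrability for the energy identity of approximate biharmonic maps to Riemannian manifolds}
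\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Orlicz bounds on bi-tension fields that force the energy identity for approximate biharmonic maps from a four-dimensional domain to an arbitrary closed manifold. The energy identity and the no-neck property hold under a bound in $L\log^\alpha L$, provided $\alpha$ is large in terms of the target and the energy. For one fixed target, both fail in every class $L\log^\alpha L$ once the energy is large enough. Thus $L^\Phi$ suffices for all targets and energies if and only if $\Phi(t)/(t\log^\alpha t)\to\infty$ for every $\alpha$. When a single bubble forms, the sharp conditions are $\alpha>1$ for the energy identity and $\alpha>2$ for the no-neck property.
\end{abstract}

\section{Introduction}

Wang and Zheng \cite{WZ} proved an energy identity for approximate biharmonic maps in dimension four whose bi-tension fields are bounded in $L^p$, $p>\frac43$. Laurain and Rivi\`ere \cite{LaR} obtained it for all $p>1$. Our purpose is to find exactly how much integrability is needed. The natural guess $L\log L$, which suffices for spheres, turns out to be wrong for general targets.

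Let $\Omega\subset\R^4$ be a bounded smooth domain and $N\subset\R^K$ a smooth closed submanifold. Write $\PP(y)$ for the orthogonal projection onto $T_yN$ and $\mathbb B$ for the second fundamental form, and set
$$E(u,D)=\int_D\big(|\nabla^2u|^2+|\nabla u|^4\big).$$

\begin{definition}
We call $u\in W^{2,2}(\Omega,N)$ an approximate biharmonic map with bi-tension field $h\in L^1(\Omega,\R^K)$ if
\begin{equation}\label{weak}
\int_\Omega\Delta u\cdot\Delta(\PP(u)\varphi)=\int_\Omega h\cdot\varphi\qquad\text{for all }\varphi\in C_0^\infty(\Omega,\R^K).
\end{equation}
It is biharmonic if $h=0$.
\end{definition}

By approximation, (\ref{weak}) extends to compactly supported $\varphi\in W^{2,2}\cap L^\infty$. Written out, it is the equation used in \cite{WZ}:
\begin{equation}\label{eq}
\Delta^2u=\Delta(\mathbb B(u)(\nabla u,\nabla u))+2\dv\langle\Delta u,\nabla\PP(u)\rangle-\langle\Delta\PP(u),\Delta u\rangle+h.
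\end{equation}
For $u\in C^4$ it says that $h=\PP(u)\Delta^2u$.

A {\it bubble} is a nonconstant biharmonic map $\omega:\R^4\to N$ with $E(\omega,\R^4)<\infty$. Bubbles are smooth \cite{W2}, and they have a limit $\omega(\infty)$ by inversion and removal of the singularity \cite{LY1}. Let $u_k\rightharpoonup u$ in $W^{2,2}$. A {\it bubble tree} of $\{u_k\}$ is a finite, possibly empty, family of bubbles $\omega_i$, with points $x^i_k\to x^i\in\Omega$ and scales $\lambda^i_k\to0$, such that $u_k(x_k^i+\lambda_k^i\,\cdot)\rightharpoonup\omega_i$ in $W^{2,2}_\loc(\R^4)$ and
$$\frac{\lambda^i_k}{\lambda^j_k}+\frac{\lambda^j_k}{\lambda^i_k}+\frac{|x_k^i-x_k^j|}{\lambda_k^i+\lambda_k^j}\to\infty\qquad(i\ne j).$$
Its remainder is
$$R_k=u_k-u-\sum_i\Big[\omega_i\Big(\frac{\cdot-x_k^i}{\lambda_k^i}\Big)-\omega_i(\infty)\Big].$$
The tree has {\it no neck} if $R_k\to0$ in $L^\infty_\loc(\Omega)$. It satisfies the {\it energy identity} if $\nabla^2R_k\to0$ in $L^2_\loc(\Omega)$. Expanding the square shows that the latter is equivalent to
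\begin{equation}\label{id1}
\lim_{k\to\infty}\int_D|\nabla^2u_k|^2=\int_D|\nabla^2u|^2+\sum_{x^i\in D}\int_{\R^4}|\nabla^2\omega_i|^2
\end{equation}
for all open $D\Subset\Omega$ whose boundary avoids the points $x^i$. Since $R_k$ is bounded, the Gagliardo--Nirenberg inequality then gives $\nabla R_k\to0$ in $L^4_\loc$, and so
\begin{equation}\label{id2}
\lim_{k\to\infty}\int_D|\nabla u_k|^4=\int_D|\nabla u|^4+\sum_{x^i\in D}\int_{\R^4}|\nabla\omega_i|^4.
\end{equation}

Energy identities for biharmonic maps go back to Wang \cite{W1} and Hornung--Moser \cite{HM}. For general targets, the weakest hypothesis we know of in the literature is the $L^p$ bound, $p>1$, of \cite{LaR}. The no-neck property was proved by Liu--Yin, for $h_k=0$ in \cite{LY1} and for $p\ge\frac43$ in \cite{LY2}. For maps to spheres, Breiner--Lamm \cite{BL} proved the energy identity under a bound in $L\log L$, and the no-neck property when that norm does not concentrate. The angular part of the energy is treated under an $L\log L$ bound in \cite{GQSW}. For harmonic maps from surfaces to general targets, the range $p>1$ is due to Wang--Wei--Zhang \cite{WWZ}, and Parker \cite{P} showed that $p=1$ fails.

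We consider approximate biharmonic maps $u_k$ whose bi-tension fields $h_k$ satisfy
\begin{equation}\label{bound}
E(u_k,\Omega)\le E_0,\qquad\int_\Omega|h_k|\log^\alpha(2+|h_k|)\le M.
\end{equation}
A bound in $L^p$, $p>1$, implies the second inequality for every $\alpha$. After passing to a subsequence we may assume $u_k\rightharpoonup u$ in $W^{2,2}$ and $h_k\rightharpoonup h$ in $L^1$.

\begin{theorem}\label{main}
There is a constant $C_N$, depending only on $N$, such that if (\ref{bound}) holds with $\alpha\ge\exp(C_N(1+E_0))$, then along a subsequence:\\
(i) $u$ is a continuous approximate biharmonic map with bi-tension field $h$;\\
(ii) $u_k\to u$ in $W^{2,2}_\loc\cap C^0_\loc(\Omega\setminus\Sigma)$ for a finite set $\Sigma$;\\
(iii) $\{u_k\}$ has a bubble tree, with at most $C_NE_0$ bubbles, that satisfies the energy identities (\ref{id1}) and (\ref{id2}) and has no neck.
\end{theorem}

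The exponent $\alpha$ really must grow with the energy.

\begin{theorem}\label{example}
There are a closed manifold $N\subset\R^{12}$, diffeomorphic to $S^4\times S^4\times S^1$, and a constant $C$ with the following property. For each integer $d\ge1$ and all large $T$ there is $u_T\in C^4(\overline\Omega,N)$ whose bi-tension field $h_T$ satisfies
\begin{equation}\label{exbound}
E(u_T,\Omega)\le C2^d,\qquad\|h_T\|_{L^1}\le C_dT^{-2^{d-1}},\qquad\|h_T\|_{L^\infty}\le e^{5T}.
\end{equation}
Along any weakly convergent sequence $u_{T_k}$, $T_k\to\infty$, both the energy identity and the no-neck property fail for every bubble tree.
\end{theorem}

By (\ref{exbound}), these maps satisfy (\ref{bound}) with $\alpha=2^{d-1}$. Together, the two theorems settle the question for Orlicz classes.

\begin{corollary}\label{orlicz}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$. The following are equivalent.\\
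(a) $\Phi(t)/(t\log^\alpha t)\to\infty$ as $t\to\infty$, for every $\alpha>0$.\\
(b) For every $N$, every sequence of approximate biharmonic maps that is bounded in $W^{2,2}$ and has $\sup_k\int_\Omega\Phi(|h_k|)<\infty$ has a subsequence with a bubble tree satisfying the energy identity.\\
(c) Every such sequence, for every $N$, has a subsequence with a bubble tree that has no neck.
\end{corollary}

For the target in Theorem \ref{example}, the least admissible $\alpha$ grows at least linearly and at most exponentially in $E_0$. We have not determined its exact rate of growth. We do find the exact exponents when {\it a single bubble forms}. By this we mean that, for some $x_k\to a\in\Omega$, $\lambda_k\to0$ and some bubble $\omega$, we have $u_k\to u$ in $W^{2,2}_\loc(\Omega\setminus\{a\})$, $u_k(x_k+\lambda_k\,\cdot)\to\omega$ in $W^{2,2}_\loc(\R^4)$, and
\begin{equation}\label{single}
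\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{R\lambda_k\le r\le1/R}E\big(u_k,B_{2r}(x_k)\setminus B_r(x_k)\big)=0.
\end{equation}

\begin{theorem}\label{one}
Assume (\ref{bound}) and that a single bubble forms. For every $N$, the energy identity holds if $\alpha>1$, and there is no neck if $\alpha>2$. For the target in Theorem \ref{example}, the first statement is false for $\alpha=1$ and the second is false for $\alpha=2$.
\end{theorem}

In particular, the customary reduction to one bubble, which goes back to Ding--Tian \cite{DT}, is not valid in the classes $L\log^\alpha L$.

Here are the main ideas. First, the Pohozaev argument of \cite{HM,WZ} multiplies the equation by $x\cdot\nabla u$, and $h\cdot\nabla u$ need not be integrable here. We use instead the derivative of a local biharmonic replacement of $u$, and obtain a Pohozaev identity with error $C\|h\|_{L^1}$. The replacement is controlled by the conservation law of Lamm--Rivi\`ere \cite{LR}, by $L\log L$ estimates like those of \cite{ST,BL}, and by a convexity argument in the spirit of \cite{CM}. (Replacements are also used in \cite{LRT}, for spheres, where smallness of the Pohozaev error is a hypothesis.) Second, a three-annulus inequality, in the manner of \cite{QT,LY1}, bounds the energy of a neck by its Pohozaev flux. Third, we pass flux estimates from each bubble to its parent, losing a fixed power at each generation.

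The examples show that such a loss does occur. A neck traversed with speed $v$ in the variable $\log r$ carries a flux of order $v^2$, but it pulls on its parent with a force of order $v$. Its flux can therefore be supplied by two smaller bubbles whose necks have speed of order $v^2$. After $d$ generations, a bi-tension field of size $v^{2^d}$ sustains the whole configuration. As in \cite{P}, the lost energy sits on a long geodesic.

In \S2 we prove the small energy estimates and the Pohozaev identity. In \S3 we set up the blow up analysis. In \S4 we estimate the neck regions and prove Theorem \ref{main} and the positive part of Theorem \ref{one}. In \S5 we construct the examples and prove Corollary \ref{orlicz}.

\section{A priori estimates under a small energy condition}

Let $I_2f=|x|^{-2}*f$, let $\Delta^{-1}$ be the Newtonian potential, and let $L^{p,q}$ denote the Lorentz spaces. For a set $D$ and a ball $B$ put
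$$[u]_D=\|\nabla^2u\|_{L^2(D)}+\|\nabla u\|_{L^4(D)},\quad\mu(D)=\int_D|h|,\quad\nu(B)=\|I_2(|h|1_B)\|_{L^{2,1}(B)}.$$
These quantities are invariant under the rescaling $(u,h)\mapsto(u(x+r\,\cdot),r^4h(x+r\,\cdot))$, and $\mu(B)\le C\nu(B)$. Since $I_2$ maps $L^1$ to $L^{2,\infty}$, the duality between $L^{2,\infty}$ and $L^{2,1}$ gives
\begin{equation}\label{interp}
\|I_2(|h|1_B)\|_{L^2(B)}^2\le C\mu(B)\nu(B).
\end{equation}

\begin{lemma}\label{pot}
Let $\alpha>1$ and $\int_\Omega|h|\log^\alpha(2+|h|)\le M$. For every ball $B\subset\Omega$ of radius $r\le\frac14$,
$$\mu(B)\le C|\log r|^{-\alpha},\qquad\nu(B)\le C|\log r|^{1-\alpha},\qquad C=C(\alpha,M).$$
\end{lemma}
\pf Let $f=|h|1_B$, let $f^*$ be its decreasing rearrangement, and let $H(s)=\int_0^sf^*$. Splitting $f$ at height $s^{-1/2}$ gives $H(s)\le C|\log s|^{-\alpha}$ for $s\le\frac12$. This proves the first bound. O'Neil's inequality \cite{O} states that
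$$(I_2f)^*(s)\le Cs^{-1/2}H(s)+C\int_s^{|B|}t^{-1/2}f^*(t)\,dt.$$
Multiplying by $s^{-1/2}$ and integrating, we get $\nu(B)\le C\int_0^{|B|}H(s)\frac{ds}s+CH(|B|)$. This proves the second. \qed

In the rest of this section, constants depend only on $N$. We quote the conservation law of \cite{LR}. For the inhomogeneous equation see \cite[Proposition 1.1 and Theorem 2.2]{LaR}, and also \cite{GXZ}.

\begin{lemma}\label{LR}
There is $\va_0>0$ such that every approximate biharmonic map on $B_4$ with $[u]_{B_4}\le\va_0$ satisfies
$$\Delta(A\Delta u)=\dv(\mathsf a\nabla^2u+\mathsf b\nabla u)+Ah\qquad\text{in }B_2,$$
for a matrix field $A$ and coefficient tensors $\mathsf a,\mathsf b$ on $B_2$ with
$$\|A\|_{L^\infty}+\|A^{-1}\|_{L^\infty}\le C,\qquad\|\mathsf a\|_{L^4}+\|\mathsf b\|_{L^2}\le C[u]_{B_4}.$$
\end{lemma}

In the notation of those papers, $\mathsf a$ is formed from $\nabla A$ and $AV$, and $\mathsf b$ from $\Delta A$, $Aw$, $\nabla A\,V$, $A\nabla V$ and $B\in W^{1,4/3}\subset L^2$. We shall decrease $\va_0$ finitely many times. In the next three lemmas $u$ is an approximate biharmonic map on $B_4$ with
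$$e:=[u]_{B_4}\le\va_0,\qquad\nu:=\nu(B_4)\le1,\qquad\mu:=\mu(B_4).$$

\begin{lemma}\label{split}
On $B_1$ we can write $u=u'+u''$, where
$$\|\nabla^2u'\|_{L^3}+\|\nabla u'\|_{L^{12}}\le Ce,\qquad[u'']_{B_1}\le C\mu^{1/2},\qquad\|u''\|_{L^\infty}\le C\nu.$$
In particular,
\begin{equation}\label{osc}
\osc_{B_r}u\le C(e\,r^{2/3}+\nu),\qquad0<r\le1.
\end{equation}
\end{lemma}
\pf Take $\chi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$. Let $U=\chi(u-\bar u)$, where $\bar u$ is the mean of $u$ on $B_2$, and write $\mathcal K[u]=\mathsf a\nabla^2u+\mathsf b\nabla u$. By Lemma \ref{LR},
$$\Delta(A\Delta U)=\dv\mathcal K[U]+\chi Ah+\Delta G_0+\dv G_1+G_2\qquad\text{in }\R^4,$$
where
\begin{gather*}
G_0=A(\Delta U-\chi\Delta u),\qquad G_1=2\nabla\chi\,A\Delta u+\chi\mathcal K[u]-\mathcal K[U],\\
G_2=-\Delta\chi\,A\Delta u-\nabla\chi\cdot\mathcal K[u].
\end{gather*}
Since $\|u-\bar u\|_{L^{12}(B_2)}\le Ce$, we have $\|G_0\|_{L^4}+\|G_1\|_{L^{12/7}}+\|G_2\|_{L^{4/3}}\le Ce$. Thus $G=G_0+\Delta^{-1}(\dv G_1+G_2)$ satisfies $\|G\|_{L^3(B_2)}\le Ce$. The function $\phi=\Delta U$ solves
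$$\phi-\mathcal T\phi=A^{-1}G+A^{-1}\Delta^{-1}(\chi Ah)\quad\text{in }B_2,\qquad\mathcal T\phi:=A^{-1}\Delta^{-1}\dv\mathcal K[\Delta^{-1}\phi].$$
By the Calder\'on--Zygmund, H\"older and Hardy--Littlewood--Sobolev inequalities, $\mathcal T$ has norm at most $Ce$ on $L^{3/2}(B_2)$ and on $L^3(B_2)$. By interpolation the same holds on $L^2$ and $L^{2,1}$. For small $\va_0$, one Neumann series inverts $I-\mathcal T$ on all these spaces. Applying it to the two terms on the right and using (\ref{interp}), we get $\phi=\phi'+\phi''$ with
$$\|\phi'\|_{L^3}\le Ce,\qquad\|\phi''\|_{L^2}\le C\mu^{1/2},\qquad\|\phi''\|_{L^{2,1}}\le C\nu.$$
Take $u'=\bar u+\Delta^{-1}\phi'$ and $u''=\Delta^{-1}\phi''$. The $L^\infty$ bound holds because $|x|^{-2}\in L^{2,\infty}$, and (\ref{osc}) follows from Morrey's inequality. \qed

\begin{lemma}\label{replace}
There is a smooth biharmonic map $v:B_1\to N$ such that
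$$\|\nabla v\|_{C^3(B_{1/2})}\le Ce,\qquad\|u-v\|_{W^{2,2}(B_1)}^2\le C\mu.$$
\end{lemma}
\pf Let $v$ minimize $\int_{B_1}|\Delta v|^2$ among $N$-valued maps with $w:=v-u\in W^{2,2}_0(B_1)$. Put $\delta=\|\Delta w\|_{L^2}$, which is comparable to $\|w\|_{W^{2,2}}$. Then $\delta\le Ce$, so $[v]_{B_1}\le Ce$. The first bound is the interior estimate for biharmonic maps of small energy; see \cite{W2} and \cite[\S2.1]{LY2}.

By minimality and (\ref{weak}), with $\PP^\perp=I-\PP$,
\begin{equation}\label{min}
\delta^2\le-2\int\Delta u\cdot\Delta w=-2\int h\cdot w-2\int\Delta u\cdot\Delta(\PP^\perp(u)w).
\end{equation}
Since $|w|\le CI_2|\Delta w|$, (\ref{interp}) gives $|\int h\cdot w|\le C\mu^{1/2}\delta$.

Extend the nearest point projection onto $N$ to a smooth compactly supported map $\Pi$ on $\R^K$. Taylor's formula for $w=\Pi(u+w)-\Pi(u)$ gives $\PP^\perp(u)w=\mathcal R(u,w)[w,w]$ with $\mathcal R$ smooth. As $w$ is bounded, the last integrand in (\ref{min}) is at most
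$$Cg\big(|w||\nabla^2w|+|\nabla w|^2+g|w|^2\big),\qquad g=|\nabla^2u|+|\nabla u|^2.$$
By Lemma \ref{split}, $g\le g'+g''$ with $\|g'\|_{L^3}\le Ce$ and $\|g''\|_{L^2}\le C\mu^{1/2}$. For the terms with $g'$ we use $\|w\|_{L^6}+\|\nabla w\|_{L^4}\le C\delta$; they contribute at most $Ce\delta^2$. For those with $g''$ we use $|w|\le C$ and $\|\nabla w\|_{L^4}^2\le C\|w\|_{L^\infty}\delta$; they contribute at most $C\mu^{1/2}\delta+C\mu$. Hence $\delta^2\le Ce\delta^2+C\mu^{1/2}\delta+C\mu$, and $\delta^2\le C\mu$ if $\va_0$ is small. \qed

For a smooth compactly supported vector field $X$, define the quadratic form
\begin{equation}\label{S}
S(u;X)=\int\Big(4\,\partial_iX^j\,\Delta u\cdot\partial_i\partial_ju+2\,\Delta X^j\,\Delta u\cdot\partial_ju-|\Delta u|^2\dv X\Big).
\end{equation}
For smooth $u$ it equals $2\int\Delta u\cdot\Delta(X\cdot\nabla u)$. It is unchanged when $u$ and $X$ are replaced by $u(x+r\,\cdot)$ and $r^{-1}X(x+r\,\cdot)$. Its integrand vanishes on any open set where $X=b+cx$ with $b\in\R^4$ and $c\in\R$. We call such fields {\it homothetic}. The next lemma is our Pohozaev identity.

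\begin{lemma}\label{poho}
For every $X\in C_0^\infty(B_{1/2},\R^4)$ we have $|S(u;X)|\le C\mu\|X\|_{C^2}$.
\end{lemma}
\pf Assume $\|X\|_{C^2}\le1$. Take $v$ from Lemma \ref{replace}, and now put
$$w=u-v,\qquad\xi=X\cdot\nabla v,\qquad\Theta=\PP(u)-\PP(v).$$
Then $\|\xi\|_{C^2}\le C$ and $\|\Theta\|_{W^{2,2}(B_{1/2})}\le C\|w\|_{W^{2,2}}$. Since $\Delta^2v$ is normal and $\xi$ is tangent to $N$ along $v$, we have $\Delta^2v\cdot\xi=0$ and $S(v;X)=0$. Polarizing and approximating $w$ by smooth functions, we find
$$S(u;X)=2\int\Delta u\cdot\Delta\xi+2\int\Delta^2v\cdot(X\cdot\nabla w)+S(w;X).$$
Because $\xi=\PP(u)\xi-\Theta\xi$, equation (\ref{weak}) gives
$$\int\Delta u\cdot\Delta\xi=\int h\cdot\xi-\int\Delta^2v\cdot\Theta\xi-\int\Delta w\cdot\Delta(\Theta\xi).$$
Because $\PP(u)\nabla u=\nabla u$ and $\PP(v)\Delta^2v=0$, we have pointwise
$$\Delta^2v\cdot(X\cdot\nabla w)=\Delta^2v\cdot\Theta(X\cdot\nabla u)=\Delta^2v\cdot\Theta\xi+\Delta^2v\cdot\Theta(X\cdot\nabla w).$$
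The terms $\Delta^2v\cdot\Theta\xi$ cancel, which leaves
$$S(u;X)=2\int h\cdot\xi-2\int\Delta w\cdot\Delta(\Theta\xi)+2\int\Delta^2v\cdot\Theta(X\cdot\nabla w)+S(w;X).$$
The right side is at most $C\mu+C\|w\|^2_{W^{2,2}}\le C\mu$ in absolute value. \qed

\section{Blow up analysis}

In this section and the next, $\{u_k\}$ satisfies (\ref{bound}) with $\alpha>1$, and $u_k\rightharpoonup u$, $h_k\rightharpoonup h$. By convexity, $h$ obeys the same bound as $h_k$. We set
$$\tau(r)=|\log r|^{-\alpha}.$$
Constants $C$ may now depend on $\alpha$, $M$ and the sequence, but not on $k$. The constants $\va_0,\va_1,\va_2$ and $\ell$ depend only on $N$.

A {\it frame} is a sequence $(z_k,\rho_k)$ of one of two kinds: the trivial frame $(0,1)$, or a blow up frame, with $z_k\to z\in\Omega$ and $1\ge\rho_k\to0$. In a given frame we write $U_k(y)=u_k(z_k+\rho_ky)$. The limiting domain is $\Omega$ or $\R^4$ respectively.

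\begin{lemma}\label{compact}
If $[U_k]_B\le\va_0$ for all $k$ on a ball $B$, then a subsequence of $U_k$ converges in $C^0_\loc\cap W^{2,2}_\loc(B)$.
\end{lemma}
\pf Apply (\ref{osc}) on balls of radius $4\sqrt r$ and use Lemma \ref{pot}. This gives $\osc_{B_r(y)}U_k\le C(r^{1/3}+|\log r|^{1-\alpha})$ for small $r$. So a subsequence converges to some $U$ locally uniformly and weakly in $W^{2,2}$. By the Gagliardo--Nirenberg inequality, $w_k=U_k-U$ satisfies $\nabla w_k\to0$ in $L^4_\loc$.

Test (\ref{eq}) with $\chi w_k$, where $\chi\in C_0^\infty(B)$. The first term on the right tends to zero, since $\mathbb B(U_k)(\nabla U_k,\nabla U_k)$ converges strongly in $L^2_\loc$ and $\Delta(\chi w_k)\rightharpoonup0$. The other terms are bounded by $C\|\nabla(\chi w_k)\|_{L^4}+C\|\chi w_k\|_{L^\infty}$. Hence $\int\chi|\Delta w_k|^2\to0$. \qed

Fix $\va_2>0$ such that $E(u,D)\le3\va_2$ implies $[u]_D\le\va_0$. We shall decrease it once in \S4. Every bubble has energy at least $3\va_2$, as one sees by applying (\ref{osc}) on arbitrarily large balls.

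\begin{lemma}\label{frame}
In any frame the following hold along a subsequence.\\
(i) $U_k\rightharpoonup U$ in $W^{2,2}_\loc$, and the measures $E(U_k,\cdot)$ converge to $E(U,\cdot)+\sum_{a\in\Sigma}m_a\delta_a$. The set $\Sigma$ is finite, $3\va_2\le m_a\le E_0$, and $U_k\to U$ in $C^0_\loc\cap W^{2,2}_\loc$ off $\Sigma$.\\
(ii) In the trivial frame, $U=u$ is continuous and has bi-tension field $h$. In a blow up frame, $U$ is a bubble or a constant.\\
(iii) In a blow up frame, for each compact $D\subset\R^4\setminus\Sigma$, all large $k$, and all $X$ supported in $D$,
$$|S(U_k;X)|\le C_D\,\tau(\rho_k)\|X\|_{C^2}.$$
\end{lemma}
\pf Let $\Sigma$ be the set of points at which the limit measure has mass at least $3\va_2$. Lemma \ref{compact} applies near every other point, which proves (i).

In a blow up frame, the bi-tension field of $U_k$ has $L^1(B_R)$ norm at most $C_R\tau(\rho_k)$ by Lemma \ref{pot}. So (iii) follows from Lemma \ref{poho} and a partition of unity.

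In either kind of frame, (\ref{weak}) passes to the limit off $\Sigma$. Near $a\in\Sigma$ there are logarithmic cut-off functions $0\le\chi_n\le1$, equal to $1$ near $a$, with supports shrinking to $a$ and $[\chi_n]_{\R^4}\to0$. Testing with $(1-\chi_n)\varphi$ extends the equation across $a$. Continuity of $u$ follows from (\ref{osc}) and Lemma \ref{pot}. \qed

\begin{lemma}\label{next}
Let $a\in\Sigma$, and let $\delta>0$ be so small that $\overline B_{2\delta}(a)$ lies in the domain, meets $\Sigma$ only at $a$, and has $E(U,B_{2\delta}(a))<\va_2$. There are $x_k\to a$ and $\lambda_k\to0$ such that, for large $k$,
\begin{equation}\label{smallneck}
E\big(U_k,B_{2\delta}(a)\setminus B_{\lambda_k}(x_k)\big)\le2\va_2.
\end{equation}
Moreover, the concentration points of $V_k=U_k(x_k+\lambda_k\,\cdot)$ lie in $\overline B_1$ and have masses at most $m_a-\va_2$.
\end{lemma}
\pf Let $\lambda_k$ be the least radius for which some ball $B_{\lambda_k}(x_k)$, with $x_k\in\overline B_\delta(a)$, has energy at least $m_a-\va_2$. By Lemma \ref{frame}(i), $\lambda_k\to0$, $x_k\to a$, and (\ref{smallneck}) holds. Since concentration points have mass at least $3\va_2$, those of $V_k$ lie in $\overline B_1$. By the minimality of $\lambda_k$, the energy of $V_k$ on any ball of radius $\frac12$ centered in $\overline B_1$ is less than $m_a-\va_2$. \qed

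\section{Energy and oscillation in the neck region}

Fix a radial $\eta\in C_0^\infty(B_2)$ with $\eta=1$ on $B_1$. Taking the center of the neck as origin, we define the fluxes $Q(r)\in\R$ and $F(r)\in\R^4$ by
$$Q(r)=S\big(u;\eta(x/r)\,x\big),\qquad F(r)\cdot b=r\,S\big(u;\eta(x/r)\,b\big)\quad(b\in\R^4).$$
They are scale invariant and depend only on the restriction of $u$ to $B_{2r}\setminus B_r$. By H\"older's inequality,
\begin{equation}\label{fluxtrivial}
|Q(r)|+|F(r)|\le C[u]^2_{B_{2r}\setminus B_r}.
\end{equation}
For the function $p\log|x|$, with $p\in\R^K$, substitution in (\ref{S}) gives
\begin{equation}\label{Qlog}
Q(1)=2\pi^2|p|^2\int_1^2\big(8\eta'(r)+4r\eta''(r)\big)\,dr=-8\pi^2|p|^2.
\end{equation}

\begin{lemma}\label{three}
There are an integer $\ell\ge3$ and constants $\va_1\in(0,\va_0]$ and $C$, depending only on $N$, with the following property. Let $A_j=B_{2^{j+1}}\setminus B_{2^j}$, and let $D$ be the interior of $\bigcup_{|j|\le\ell}A_j$. Suppose $u$ is approximate biharmonic on $D$, $\nu(B)\le1$ for all balls $B\subset D$, and $m:=\max_{|j|\le\ell}[u]_{A_j}\le\va_1$. Then
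$$[u]_{A_0}\le2^{-3\ell/4}m+C\big(\mu(D)+|Q(1)|\big)^{1/2}.$$
\end{lemma}
\pf First let $f:D\to\R^K$ be a biharmonic function with $[f]_{A_j}\le1$ for $|j|\le\ell$ and $Q(1)=0$. In the middle of each of $A_{-\ell}$ and $A_\ell$, cut $f$ off to its mean value on that annulus, and extend by constants to obtain $\tilde f$ on $\R^4$. Then $\Delta^2\tilde f=g_-+g_+$, where $g_\pm$ is supported in $A_{\pm\ell}$. By interior estimates, $\|g_\pm\|_{L^1}\le C$ independently of $\ell$.

Since $\nabla\tilde f$ has compact support, it is a constant multiple of $(\nabla\log|x|)*(g_-+g_+)$. Hence $[f-p\log|x|]_{A_0}\le C2^{-\ell}$, where $p$ is a multiple of $\int g_-$. By (\ref{Qlog}) and $Q(1)=0$,
$$|p|^2\le C|p|2^{-\ell}+C4^{-\ell}.$$
It follows that $[f]_{A_0}\le C_12^{-\ell}$ with $C_1$ independent of $\ell$. Fix $\ell\ge3$ with $C_12^{-\ell}<2^{-3\ell/4}$.

If the lemma were false, there would be maps $u_k$ with $0<m_k\to0$ and
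$$[u_k]_{A_0}>2^{-3\ell/4}m_k,\qquad\mu_k(D)+|Q_k(1)|=o(m_k^2).$$
The functions $f_k=(u_k-\bar u_k)/m_k$ are bounded in $W^{2,2}(D)$. By Lemma \ref{replace}, on small balls $f_k$ differs by $o(1)$ in $W^{2,2}$ from $(v_k-\bar u_k)/m_k$, where $v_k$ is a biharmonic map. The latter functions are bounded in $C^4$, and by (\ref{eq}) their bi-Laplacians are $O(m_k)$. So a subsequence of $f_k$ converges strongly in $W^{2,2}_\loc(D)$ to a biharmonic function $f$. It has $[f]_{A_j}\le1$, $Q(1)=0$ and $[f]_{A_0}\ge2^{-3\ell/4}$, a contradiction. \qed

Decrease $\va_2$ so that $E(u,D)\le3\va_2$ implies $[u]_D\le\va_1$. Fix a small $r_*=r_*(\alpha,M,N)$ such that $\nu(B)\le1$ on balls of radius at most $8r_*$, and $\tau(2^\ell r)\le2\tau(r)\le1$ for $r\le r_*$.

\begin{proposition}\label{neck}
Let $u$ be an approximate biharmonic map satisfying (\ref{bound}), and let $0<\beta\le1$. Let $r_j=2^jr_0$ and $A_j=B_{2r_j}\setminus B_{r_j}$, and suppose $r_J\le r_*$ and $B_{8r_J}\subset\Omega$. Assume that
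$$[u]_{B_{8r_j}\setminus B_{r_j/2}}\le\va_1\quad(0\le j\le J),\qquad|Q(r_0)|+|F(r_0)|\le C_0\,\tau(r_0)^\beta.$$
Set $b_j=2^{-3j/4}+2^{-3(J-j)/4}+\tau(r_j)^{\beta/2}$. Then, with $C=C(N,\alpha,M,C_0)$,
\begin{gather}
[u]_{A_j}\le Cb_j,\qquad\osc_{A_j}u\le C\big(b_j+|\log r_j|^{1-\alpha}\big)\qquad(0\le j\le J),\label{decay}\\
|Q(r_J)|+|F(r_J)|\le C\,\tau(r_J)^{\beta/5}.\label{outflux}
\end{gather}
\end{proposition}
\pf Write $Q_j=Q(r_j)$, $F_j=F(r_j)$ and $e_j=[u]_{A_j}$.

\step{1}{Variation of the fluxes} The function $\eta(x/r_{j+1})-\eta(x/r_j)$ is supported in $\overline B_{4r_j}\setminus B_{r_j}$. By Lemma \ref{poho} and a partition of unity,
$$|Q_{j+1}-Q_j|+\big|\tfrac12F_{j+1}-F_j\big|\le C\mu(B_{8r_j}\setminus B_{r_j/2}).$$
These annuli have bounded overlap. Summing and using Lemma \ref{pot}, we obtain
\begin{equation}\label{transport}
|Q_j|\le C\tau(r_j)^\beta,\qquad|F_J|\le2^{J-j}\big(|F_j|+C\tau(r_J)\big)\qquad(0\le j\le J).
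\end{equation}

\step{2}{Decay along the neck} Put $q=2^{-3\ell/4}\le\frac14$. For $\ell\le j\le J-\ell$, Lemma \ref{three} and (\ref{transport}) give
$$e_j\le q\max_{|i-j|\le\ell}e_i+C\tau(r_j)^{\beta/2}.$$
By the choice of $r_*$,
$$b_j\ge q\max_{|i-j|\le\ell}b_i+\tfrac12\tau(r_j)^{\beta/2}.$$
Choose $C'\ge2C$ so large that $e_j\le C'b_j$ whenever $j<\ell$ or $j>J-\ell$. If $\Delta_*=\max_j(e_j-C'b_j)$ were positive, it would be attained at some $\ell\le j\le J-\ell$, and we would get $\Delta_*\le q\Delta_*$. This proves the first part of (\ref{decay}). The second follows from (\ref{osc}) and Lemma \ref{pot} by covering $A_j$ with balls.

\step{3}{The flux at the outer end} Put $t=\tau(r_J)^\beta\le1$. We already know that $|Q_J|\le Ct$. If $2^J\le t^{-4/5}$, then (\ref{transport}) with $j=0$ gives $|F_J|\le Ct^{1/5}$. Otherwise choose $j$ with $\frac12t^{-2/5}<2^{J-j}\le t^{-2/5}$. Then $j\ge J-j$, so (\ref{fluxtrivial}) and (\ref{decay}) give
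$$|F_j|\le Cb_j^2\le C\big(2^{-3(J-j)/2}+t\big)\le Ct^{3/5}.$$
Now (\ref{transport}) again yields $|F_J|\le Ct^{1/5}$. \qed

\noindent{\bf Proof of Theorem \ref{main}}. Parts (i) and (ii) are contained in Lemma \ref{frame}. For (iii) we prove the following statement by induction on $n\ge0$.

\medskip
{\it Let $\alpha>2\cdot5^n$, and consider a frame in which all masses $m_a$ are at most $n\va_2$. Along a subsequence:

(a) $\{U_k\}$ has a bubble tree that satisfies the energy identity and has no neck;

(b) in a blow up frame, $|S(U_k;X)|\le C_X\tau(\rho_k)^{5^{-n}}$ for every $X\in C_0^\infty(\R^4,\R^4)$ that is homothetic near each point of $\Sigma$.}

\medskip
For $n=0$ the set $\Sigma$ is empty, and this is Lemma \ref{frame}. Let $n\ge1$ and $\beta=5^{1-n}$. For $a\in\Sigma$, take $\delta\le r_*$, $x_k$, $\lambda_k$ and $V_k$ as in Lemma \ref{next}, and let $V$ be the weak limit of $V_k$. The induction hypothesis applies to the frame $(z_k+\rho_kx_k,\rho_k\lambda_k)$ of $V_k$.

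We apply Proposition \ref{neck} to $u_k$ with center $z_k+\rho_kx_k$, with $r_0=2\rho_k\lambda_k$, and with $J$ the largest integer such that $r_J\le\rho_k\delta/8$. Its energy hypothesis follows from (\ref{smallneck}). Its flux hypothesis is (b) for $V_k$, because the fields $\eta(y/2)y$ and $\eta(y/2)b$ are homothetic on $B_2$.

Let $D_k(R)=B_{1/R}(x_k)\setminus B_{R\lambda_k}(x_k)$. Summing (\ref{decay}) over the corresponding annuli gives, for large $R$,
$$[U_k]_{D_k(R)}+\osc_{D_k(R)}U_k\le C\big(R^{-3/4}+(\log R)^{1-\alpha\beta/2}+(\log R)^{2-\alpha}\big).$$
Since $\alpha\beta>2$, we conclude that
\begin{equation}\label{noneck}
\lim_{R\to\infty}\limsup_{k\to\infty}\Big([U_k]_{D_k(R)}+\osc_{D_k(R)}U_k\Big)=0.
\end{equation}
The convergence of $U_k$ to $U$ and of $V_k$ to $V$ is uniform on the outer and inner boundary spheres respectively. Hence $U(a)=V(\infty)$.

To form the tree of $U_k$, take for each $a\in\Sigma$ the rescaled tree of $V_k$, together with $V$ itself if it is nonconstant. We estimate the remainder in the norm $\|\cdot\|_{L^\infty}+\|\nabla^2\cdot\|_{L^2}$ on three regions.
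\begin{itemize}
\item Away from the balls $B_{1/R}(x_k)$, it tends to zero by Lemma \ref{frame}(i).
\item On $B_{R\lambda_k}(x_k)$, it equals the rescaled remainder of $V_k$, plus $U(a)-U$, plus the terms from the other points of $\Sigma$. All of these tend to zero.
\item On $D_k(R)$, the functions $U_k-U(a)$ and $U-U(a)$ and each bubble term tend to zero as $k\to\infty$ and then $R\to\infty$. For $U_k-U(a)$ this is (\ref{noneck}).
\end{itemize}
This proves (a).

For (b), let $X$ agree near $a$ with the homothetic field $X^a$. Set $X^a_k=\eta((y-x_k)/s_k)X^a$, where $s_k=r_J/\rho_k\in[\delta/16,\delta/8]$. By (\ref{outflux}), $|S(U_k;X_k^a)|\le C\tau(\rho_k)^{\beta/5}$. The fields $X-\sum_aX_k^a$ are bounded in $C^2$ and supported in a fixed compact subset of $\R^4\setminus\Sigma$, so Lemma \ref{frame}(iii) applies to them. This proves (b) and completes the induction.

Now take the trivial frame and $n=\lceil E_0/\va_2\rceil$. Each bubble has energy at least $3\va_2$, so (\ref{id1}) and (\ref{id2}) bound the number of bubbles by $E_0/\va_2$. \qed

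\noindent{\bf Proof of Theorem \ref{one}, positive part}. It suffices to argue along subsequences. By (\ref{single}), for a large fixed $R_0$ the energy hypothesis of Proposition \ref{neck} holds with center $x_k$, with $r_0=2R_0\lambda_k$, and with $J$ the largest integer such that $8r_J\le1/R_0$. In the frame $(x_k,\lambda_k)$ the set $\Sigma$ is empty, so Lemma \ref{frame}(iii) gives the flux hypothesis with $\beta=1$. Summing the squares of the first bound in (\ref{decay}), we get
$$E(u_k,D_k(R))\le C\big(R^{-3/2}+(\log R)^{1-\alpha}\big).$$
For $\alpha>1$, the estimate on three regions above now gives $\nabla^2R_k\to0$ in $L^2_\loc$. For $\alpha>2$ we obtain all of (\ref{noneck}), and therefore $R_k\to0$ in $L^\infty_\loc$. \qed

\section{Failure of the energy identity in the classes $L\log^\alpha L$}

We identify $\R^4\cup\{\infty\}$ with $S^4\subset\R^5$ by $\sigma(x)=(2x,|x|^2-1)/(1+|x|^2)$. Write $\bn=\sigma(\infty)$ and $\bs=\sigma(0)$, let $\iota$ be the reflection in the equator, and let $\be=(1,0,0,0)\in\R^4$. Recall that
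$$\Delta^2=\Big(\frac2{1+|x|^2}\Big)^4\cP,\qquad\cP=\Delta_{S^4}^2-2\Delta_{S^4}.$$
The Paneitz operator $\cP$ is conformally covariant, and it acts on spherical harmonics of degree $l$ as multiplication by $l(l+1)(l+2)(l+3)$. So M\"obius transformations of the domain preserve biharmonicity. Since $\cP\sigma=24\sigma$, every M\"obius map of $S^4$ is biharmonic as a map to $S^4$.

\medskip
\noindent{\bf Proof of Theorem \ref{example}}. We may assume $0\in\Omega$.

\step{1}{The target} Choose smooth functions $a$ and $\zeta$ on $S^4$ that depend only on the last coordinate, as follows.
\begin{itemize}
\item $a$ is even, $0\le a\le\frac1{10}$, $a\not\equiv0$, and $a=0$ near the poles and near the equator.
\item $\zeta$ is odd, vanishes near the poles, and equals $\log|x|$ near the equator.
\end{itemize}
Then $b=a\zeta+\frac1{24}\cP\zeta$ is odd and vanishes near the poles and the equator. Take an even $\psi\in C_0^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$. For a small $\epsilon>0$, to be fixed in Step 2, set
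$$W(\theta,z)=\psi(z)\big(\tfrac12a(\theta)z^2-\epsilon\,b(\theta)z\big),\qquad(\theta,z)\in S^4\times\R.$$
Let $\Gamma\subset\R^2$ be a smooth simple closed curve, with arclength parametrization $\gamma$ such that $\gamma(z)=(z,0)$ for $|z|\le2$. We regard $W$ also as a function on $S^4\times\Gamma$ that vanishes off this segment. Let $\chi:S^4\to[0,1]$ be smooth, equal to $1$ near $\bn$ and to $0$ near $\bs$. Define
$$N=\Big\{\big((1+\chi(\vartheta)W(\theta,z))\,\theta,\ \vartheta,\ \gamma(z)\big):\ \theta,\vartheta\in S^4,\ z\in\R\Big\}\subset\R^{12}.$$
We describe maps to $N$ by their coordinates $(\theta,\vartheta,z)$. Where $\vartheta$ is near $\bs$, or $\theta$ is near a pole or the equator, $N$ coincides with the product $S^4\times S^4\times\Gamma$.

\step{2}{The basic bubble} A map $(\theta,\bn,z)$ with $|z|<2$ is biharmonic exactly when $\cE(\theta,z)=0$. Here $\cE$ is the $L^2$ gradient of $\frac12\int_{S^4}(y\cdot\cP y+z\cP z)$, with $y=(1+W(\theta,z))\theta$. Explicitly,
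$$\cE(\theta,z)=\Big((1+W)(\cP y)^\top+(\theta\cdot\cP y)\nabla_\theta W,\ \ \cP z+(\theta\cdot\cP y)\,\partial_zW\Big),$$
where $\top$ is the projection onto $\theta^\perp$. In exponential charts, $\cE$ is a smooth map from $C^{4,1/2}(S^4)$ to $C^{0,1/2}(S^4)$. Its linearization at a zero is elliptic and self-adjoint.

For $\epsilon=0$ the pair $(\mathrm{id},0)$ is a zero, with linearization
$$L_0(\xi,\dot z)=\big((\cP\xi)^\top-24\xi,\ (\cP+24a)\dot z\big).$$
We claim that $\ker L_0$ consists of the pairs $(\xi,0)$ with $\xi$ a conformal vector field. These pairs lie in the kernel by M\"obius invariance, and $\cP+24a$ is positive definite. Suppose $(\cP\xi)^\top=24\xi$. Subtracting a conformal field $c-(c\cdot\theta)\theta$, whose mean is $\frac45c$, we may assume that the $\R^5$-valued function $\xi$ has mean zero. Then $\int\xi\cdot\cP\xi=24\int|\xi|^2$ forces $\xi$ to be linear. A linear tangent field is a rotation, and the claim follows.

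The function $W$ is invariant under $O(4)$ and under $(\theta,z)\mapsto(\iota\theta,-z)$. No nonzero conformal field is invariant under both $O(4)$ and $\iota$. So the implicit function theorem, in the class of maps equivariant under these symmetries, gives a zero $(\theta_\epsilon,z_\epsilon)$ near $(\mathrm{id},0)$ for small $\epsilon$. It is smooth, being biharmonic. Differentiating in $\epsilon$ and using $(\cP+24a)\zeta=24b$, we find $z_\epsilon=\epsilon\zeta+O(\epsilon^2)$ in $C^4$. Hence there are radii $r_\epsilon\to1$ at which the radial function $z_\epsilon$ takes the value $z_\epsilon(\infty)$ and has nonzero derivative.

Fix a small $\epsilon$ and put $\omega=(\theta_*,z_*)=(\theta_\epsilon,z_\epsilon)(r_\epsilon\,\cdot)$. Then $|z_*|<\frac12$ and
\begin{equation}\label{star}
z_*(\pm\be)=z_*(\infty)=:z_\infty,\qquad\partial_rz_*(\be)\ne0.
\end{equation}
There is also a neighborhood $O$ of $\{\be,-\be,\infty\}$ such that, for $x\in O$ and all maps $\theta$ uniformly close to $\theta_*$, the function $W(\cdot,\cdot)$ vanishes identically in $z$ near $\theta(x)$.

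Let $G\subset O(4)$ be the group of diagonal matrices with entries $\pm1$. The only $G$-invariant conformal fields are the multiples of $x\cdot\nabla$. The dimension of the kernel of a Fredholm operator is upper semicontinuous. Therefore, for our small $\epsilon$, the linearization $L$ at $\omega$ on $G$-equivariant fields has kernel spanned by $x\cdot\nabla\omega$. Its range is the orthogonal complement of this field.

\step{3}{Solutions with three logarithmic poles} Choose $G$-invariant functions $g_0$ and $g_\infty$, supported in $O$, as follows. The function $g_0$ equals $\log|x\mp\be|$ near $\pm\be$, the function $g_\infty$ equals $\log|x|$ near $\infty$, and each is smooth elsewhere. Away from these poles put $f_0=\cP g_0$ and $f_\infty=\cP g_\infty$. Both extend smoothly to $S^4$ by zero.

Given small $(v,\kappa)\in\R^2$, we look for a $G$-equivariant pair $(\theta,\tilde z)$ near $\omega$ and a small $p\in\R$ such that
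\begin{equation}\label{forced}
\cE(\theta,\tilde z)+(0,\,vf_\infty+pf_0)=0,\qquad\tilde z(\be)=z_\infty+\kappa.
\end{equation}
By the choice of $O$, the map
$$Z_{v,\kappa}=(\theta,\ \bn,\ \tilde z+vg_\infty+pg_0)$$
is then biharmonic away from the poles, wherever its last coordinate lies in $(-2,2)$.

Let $\dot z=x\cdot\nabla(z_*(\lambda\,\cdot))$, with $\lambda$ near $1$. Then $\cP\dot z=0$ on $O$ and $\dot z(\infty)=0$. As $\log|x|$ is a multiple of the fundamental solution of $\Delta^2$, Green's formula gives
\begin{equation}\label{pair}
\int_{S^4}f_0\dot z=c_1\dot z(\be)\ne0,\qquad\int_{S^4}f_\infty\dot z=c_2\dot z(\infty)=0,
\end{equation}
where $c_1\ne0$. Thus $(0,f_0)$ complements the range of $L$. By (\ref{star}), evaluation of the last coordinate at $\be$ is nonzero on $\ker L$. So the linearization of (\ref{forced}) in $(\theta,\tilde z,p)$ is invertible. We obtain a locally unique solution, which depends smoothly on $(v,\kappa)$.

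For $v=0$, the dilates $\omega(\lambda\,\cdot)$ solve (\ref{forced}) with $p=0$, and by (\ref{star}) they account for all small $\kappa$. Hence $p(0,\kappa)=0$. Now differentiate (\ref{forced}) in $v$ at $v=0$ and pair the result with $x\cdot\nabla(\omega(\lambda\,\cdot))$. By (\ref{pair}), $\partial_vp(0,\kappa)=0$. Writing $c(v,\kappa)=\tilde z(\infty)$, we have shown that
\begin{equation}\label{square}
|p(v,\kappa)|\le Cv^2,\qquad|c(v,\kappa)-z_\infty|\le C|v|.
\end{equation}
By symmetry, $\theta(\infty)=\bn$ and $\tilde z(-\be)=\tilde z(\be)$. With $\theta^\pm=\theta(\pm\be)$ and $y=x\mp\be$, we have
\begin{equation}\label{ends}
Z_{v,\kappa}=\begin{cases}\big(\bn,\ \bn,\ v\log|x|+c(v,\kappa)\big)+O(|x|^{-1})&\text{near }\infty,\\
\big(\theta^\pm,\ \bn,\ p\log|y|+z_\infty+\kappa\big)+O(|y|)&\text{near }\pm\be.\end{cases}
\end{equation}
The errors are uniform in $(v,\kappa)$, and the same bounds hold for their scale invariant derivatives up to order four.

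\step{4}{A tree with $d$ generations} Let $v>0$ be small, depending on $d$, and put $s=v^{2^d}$. Given $(\kappa_1,\dots,\kappa_{d-1})\in[-v,v]^{d-1}$, set
$$\kappa_d=0,\qquad v_1=v,\qquad v_{i+1}=p(v_i,\kappa_i)\quad(1\le i\le d).$$
By (\ref{square}), $|v_{i+1}|\le C_dv^{2^i}$. We impose the matching conditions
\begin{equation}\label{match}
\kappa_i=8v_{i+1}\log(1/s)+c(v_{i+1},\kappa_{i+1})-z_\infty,\qquad1\le i<d.
\end{equation}
The right sides are continuous and bounded by $C_dv^2\log(1/v)\le v$. So Brouwer's theorem provides a solution.

We define maps $Y_d,\dots,Y_1$ on $B_{2/s}$. Let $Y_d$ be $Z_{v_d,0}$ with the term $pg_0$ omitted. Its bi-tension field is supported near $\pm\be$ and bounded by $C|v_{d+1}|\le C_dv^{2^d}$.

For $i<d$, let $\theta^\pm$ be the points belonging to $Z_{v_i,\kappa_i}$ in (\ref{ends}). They stay near the equator. So we can choose M\"obius maps $\sigma^\pm$, from a fixed compact family, with $\sigma^\pm(\infty)=\theta^\pm$ and $\sigma^\pm(0)=\bn$. Put $l(y)=v_{i+1}\log|y|+z_\infty+\kappa_i$. Outside the balls $B_s(\pm\be)$ take $Z_{v_i,\kappa_i}$. Inside them, with $y=x\mp\be$, take
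$$\begin{array}{ll}
\big(\theta^\pm,\ \sigma(y/s^2),\ l(y)\big)&\text{for }s^3<|y|<s,\\[2pt]
\big(\sigma^\pm(y/s^4),\ \bs,\ l(y)\big)&\text{for }s^5<|y|<s^3,\\[2pt]
\big(\bn,\ \iota\sigma(y/s^6),\ l(y)\big)&\text{for }s^7<|y|<s^5,\\[2pt]
Y_{i+1}(y/s^8)&\text{for }|y|<s^7.
\end{array}$$
All last coordinates lie in $(-1,1)$. The first three of these maps take values where $N$ is a product, and each of their factors is biharmonic. So they are biharmonic. Their role is to return $\theta$ to $\bn$ while the warping is switched off by $\chi$.

Let $r\in\{s,s^3,s^5,s^7\}$. By (\ref{ends}) and (\ref{match}), the two maps that meet at $|y|=r$ are both $O(s)$-close, in the scale invariant $C^4$ norm on $B_{2r}\setminus B_r$, to the same biharmonic map of the form $(\text{const},\text{const},l)$. Interpolate between them on this annulus with a cut-off function, projecting the first two coordinates radially to $S^4$. This creates a bi-tension field bounded by $Cs\,r^{-4}$ there. The resulting map is $Y_i$.

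The map $Y_1$ consists of at most $4\cdot2^d$ pieces, each of energy at most $C+Cv^2\log(1/s)$. Its smallest scale is $s^{8(d-1)}$. Hence its bi-tension field $h$ satisfies
\begin{equation}\label{Y1}
E(Y_1,B_{2/s})\le C2^d,\qquad\|h\|_{L^1}\le C_dv^{2^d},\qquad\|h\|_{L^\infty}\le C_ds^{-32d}.
\end{equation}

\step{5}{The outer neck} We continue $Y_1$ by a radial map $(\bn,\bn,\phi(t))$, where $t=\log|x|$. For $w=\gamma\circ\phi$ we have $\Delta^2w=|x|^{-4}(w''''-4w'')$. The quantity $H=4|w'|^2+|w''|^2-2w'\cdot w'''$ satisfies
$$H'=-2w'\cdot(w''''-4w'').$$
Suppose $\phi'=vf(\phi)$ for a positive function $f$ on $\Gamma$. Then $H$ is a function of $z=\phi$, namely
$$H=4v^2f^2+v^4\mathcal D(f),\qquad\mathcal D(f)=|(f\partial_z)^2\gamma|^2-2\,(f\partial_z)\gamma\cdot(f\partial_z)^3\gamma.$$
The bi-tension field has length $\frac12|x|^{-4}|\partial_zH|$.

Define $f^{(0)}=1$ and $f^{(n+1)}=(1-\frac14v^2\mathcal D(f^{(n)}))^{1/2}$. By induction, $f^{(n)}=1$ on the segment $|z|\le2$, and $f^{(n+1)}-f^{(n)}=O(v^{2n+2})$ in every $C^m$ norm. For $f=f^{(n)}$ we get
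$$H=4v^2+4v^2\big((f^{(n)})^2-(f^{(n+1)})^2\big).$$
So the bi-tension field is $O(v^{2n+4}|x|^{-4})$.

Take $n=2^d$, and let $\phi$ be the solution that equals $vt+c(v,\kappa_1)$ while this value lies in $[-2,2]$. By (\ref{ends}), we can join $Y_1$ to the radial map on $B_{2/s}\setminus B_{1/s}$ as in Step 4, with a bi-tension field $O(s|x|^{-4})$. This gives a $C^4$ map $Y:\R^4\to N$. For $|x|\ge2/s$ it satisfies
\begin{equation}\label{outer}
|x||\nabla Y|+|x|^2|\nabla^2Y|\le Cv,\qquad|x|^2|\Delta Y|=|w''+2w'|\ge v.
\end{equation}

\step{6}{Conclusion} Set $T=v^{-2}$ and $u_T(x)=Y(e^Tx)$. In $\Omega$, the outer neck has length at most $T+C$ in the variable $t$. It therefore contributes $O(v^2T)=O(1)$ to the energy and $O(v^{2n+4}T)$ to $\|h_T\|_{L^1}$. Together with (\ref{Y1}), this proves (\ref{exbound}) for large $T$.

Consider a weakly convergent sequence $u_{T_k}$ and any bubble tree of it, with $L_*$ bubbles. We drop the index $k$. By (\ref{outer}), the weak limit is constant. Fix $B_\delta\Subset\Omega$ and let $A_T=\{2e^{-T}/s<|x|<\delta\}$.

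By (\ref{outer}), $g_T=1_{A_T}\nabla^2u_T$ satisfies $c\le\|g_T\|_{L^2}\le C$ for some $c>0$, while $\|g_T\|_{L^{2,\infty}}\le Cv\to0$. The space $L^{2,1}$ is dense in $L^2$, and both norms of a hessian are invariant under rescaling. So $g_T$ is asymptotically orthogonal to the hessian of each rescaled bubble. Hence
$$\int g_T\cdot\nabla^2R_T=\|g_T\|_{L^2}^2+o(1),$$
and the energy identity fails.

Along a ray in $A_T$, the map $u_T$ goes around $\Gamma$ at least $c\,vT=c\sqrt T$ times. If $R_T\to0$ uniformly on $B_\delta$, then during each turn one of the rescaled bubbles oscillates by at least $1/L_*$. But a bubble is uniformly continuous on $S^4$, and a line is a circle in $S^4$ of length at most $2\pi$. So this can happen only on a bounded number of disjoint intervals. Thus the no-neck property fails as well. \qed

\noindent{\bf Proof of Theorem \ref{one}, negative part}. Take $d=1$. As $v\to0$, the map $Y$ converges in $C^4_\loc(\R^4)$ to the bubble $(\theta_*,\bn,z_*)$. For large $|x|$ it satisfies $|x||\nabla Y|+|x|^2|\nabla^2Y|\le C(v+|x|^{-1})$. So a single bubble forms along a subsequence of $u_T$. With $T=v^{-2}$, (\ref{exbound}) gives (\ref{bound}) with $\alpha=1$, and the energy identity fails.

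Now take $T=v^{-1}$ instead. Then $\|h_T\|_{L^1}\le CT^{-2}$ and $\|h_T\|_{L^\infty}\le e^{5T}$, so (\ref{bound}) holds with $\alpha=2$. Again a single bubble forms. The weak limit is the constant $(\bn,\bn,z_\infty+1)$, whereas the bubble has the value $(\bn,\bn,z_\infty)$ at infinity. So there is a neck. \qed

\noindent{\bf Proof of Corollary \ref{orlicz}}. If (a) holds, then a bound on $\int\Phi(|h_k|)$ gives (\ref{bound}) for every $\alpha$. Theorem \ref{main} then yields (b) and (c).

If (a) fails, there are $d\ge1$ and $t_k\to\infty$ with $\Phi(t_k)\le t_k(\log t_k)^{2^{d-1}}$. Define $T_k$ by $e^{5T_k}=t_k$. Since $\Phi(t)/t$ is nondecreasing, (\ref{exbound}) gives
$$\int_\Omega\Phi(|h_{T_k}|)\le\frac{\Phi(t_k)}{t_k}\,\|h_{T_k}\|_{L^1}\le C_d.$$
By Theorem \ref{example}, both (b) and (c) fail. \qed

\end{document}
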